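\documentclass[conference,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}_1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{From Exchangeable Pairs to Sharp Soft-Minoration and Information-Constrained Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rho(y):=\ln\E[e^{\ip{y}{Z}}]$ be the soft-max associated with a random vector $Z\in\R^n$. Soft-minoration bounds $\E[\rho(Y)]$ from below through the mutual information needed to reproduce $Z$. Liu gave such a bound for symmetric $Y$, with a constant coming from polytope approximation, and a better constant for Gaussian $Y$. We show that the Gaussian constant is valid for every centered $Y$. The key is a sharp transport inequality: for arbitrary centered marginals, the constraint $I(Y;Z)\le R$ retains at least a fraction $\sqrt{1-e^{-2R/n}}$ of the maximum of $\E[\ip{Y}{Z}]$. Among square-integrable marginals, nontrivial equality occurs only for matched Gaussians. We deduce the inequality by showing that every centered distribution admits an exchangeable pair with $\E[Y'|Y]=rY$ and $I(Y;Y')\le-\frac n2\ln(1-r^2)$. The same pairs give an asymptotically optimal soft version of thrifty approximation, for convex bodies that need not be symmetric.
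\end{abstract}

\section{Introduction}
For a distribution $P_Z$ on $\R^n$, the function $\rho(y):=\ln\E[e^{\ip{y}{Z}}]$ is a smooth substitute for the maximum of $\ip{y}{z}$ over the support of $P_Z$. Sudakov's minoration bounds an expected maximum from below by a packing number. In the \emph{soft-minoration} introduced by Liu \cite{liu23}, the maximum becomes $\rho$ and the logarithm of the packing number becomes a mutual information. The relevant transport quantities are
\begin{align}
\w_R(Y,Z)&:=\sup_{P_{YZ}\colon I(Y;Z)\le R}\E[\ip{Y}{Z}],\\
\f(Y,Z)&:=\sup_{P_{YZ}}\{\E[\ip{Y}{Z}]-I(Y;Z)\},\label{e_f}
\end{align}
and $\w:=\w_\infty$. Here $P_{YZ}$ ranges over the set $\Pi(P_Y,P_Z)$ of couplings, so all three depend only on the marginals. Information is measured in nats.

Lower bounds on $\w_R$ arose from Cover's problem on the relay channel \cite{wbo}\cite{liu22}. Define the mutually inverse functions
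\begin{align}
\tau_0(\theta):=\frac1{\sqrt{1-e^{-2\theta}}},\quad
\theta_0(\tau):=-\frac12\ln(1-\tau^{-2}).
\end{align}
For standard Gaussian $Y$, Bai, Wu and \"Ozg\"ur \cite{bai} strengthened Talagrand's inequality \cite{talagrand} to
\begin{align}
\w_R(Y,Z)\ge\frac{n}{\tau_0(R/n)}\exp\Big(\frac{h(Z)-\hh}{n}\Big),
\label{e_bwo}
\end{align}
where $h$ is differential entropy and $\hh=\frac n2\ln(2\pi e)$. The main theorem of \cite{liu23} is a soft-minoration for any symmetric $P_Y$, and it yields \eqref{e_bwo} with a suitably defined $\hh$ and a worse constant. The loss comes from Barvinok's approximation of convex bodies by polytopes \cite{barvinok}, which replaces $\theta_0(\tau)$ by a larger function $\theta(\tau)$. The ratio $\theta(\tau)/\theta_0(\tau)$ is unbounded (Remark~\ref{rem_barv}).

Other work restricts the marginals or the regime. The entropy power inequality extends \eqref{e_bwo} to certain non-Gaussian laws \cite{wang}. For Gaussian $Y$, a truncated rate-distortion integral determines $\w_R$ up to universal factors \cite{liu25}\cite{liu26}. Convergence rates for vanishing regularization, with constants depending on the marginals, are given in \cite{eckstein}\cite{carlier}. Closest to the present paper, Zou, Chen, \"Ozg\"ur and Wang \cite{zou} recently showed that, at a given covariance, the Gaussian needs the most information to reach a prescribed cross-covariance with a copy of itself. This gives the sharp constant when $P_Y=P_Z$, and more generally when the optimal transport map is linear.

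We obtain the sharp constant for two arbitrary marginals. If $\E[Y]=0$, then for every $n$ and $R$,
\begin{align}
\w_R(Y,Z)\ge\sqrt{1-e^{-2R/n}}\;\w(Y,Z).
\label{e_main}
\end{align}
As a result, $\theta_0$ replaces $\theta$ in the soft-minoration of \cite{liu23}, symmetry is not needed, and \eqref{e_bwo} holds with $\tau_0$ for every centered $P_Y$ (Section~\ref{sec_general}). We also correct a factor of two in the distortion level of \cite[Theorem~1]{liu23}. Section~\ref{sec_gaussian} determines the equality cases of \eqref{e_main}, and Section~\ref{sec_convex} gives an application to convex bodies. Like the general bound of \cite{liu23}, our bounds involve $n$. They do not settle the dimension-free Sudakov conjecture for log-concave vectors \cite{latala}\cite{mmp}.

All these results come from one construction (Section~\ref{sec_pair}): a copy $Y'$ of $Y$ with
\begin{align}
\E[Y'|Y]=rY,\qquad I(Y;Y')\le-\tfrac n2\ln(1-r^2).
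\label{e_pair0}
\end{align}
The first relation is the linear regression condition of Stein's method \cite{stein}. The covariance bound of \cite{zou} controls the correlation of $Y'$ with linear functions of $Y$, and it allows different correlations in different directions. In \eqref{e_pair0} there is a single $r$, but the correlation of $Y'$ with \emph{every} function of $Y$ is determined. This is what lets one pair serve all $P_Z$ at once.

\section{Preliminaries}
Throughout, $Y$ has a finite mean. We call a random vector $X$ \emph{admissible} if $\E\|X\|<\infty$ and $\E[\|X\|\|Y\|]$ is bounded over $\Pi(P_X,P_Y)$. This holds, for instance, if $X$ is bounded or if both vectors are square-integrable. We always take $Z$ admissible, so that the expectations above exist. Sums of admissible vectors are admissible. When $\E[Y]=0$, the map $X\mapsto\w(Y,X)$ is nonnegative and positively homogeneous. It is also subadditive, since a coupling of $Y$ with $X_1+X_2$ extends to a coupling with $(X_1,X_2)$.

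We abbreviate
\begin{align}
J(r):=-\tfrac n2\ln(1-r^2),\qquad r\in[0,1),
\end{align}
so that $J(1/\tau)=n\theta_0(\tau)$. We use the Donsker--Varadhan inequality
\begin{align}
\E_Q[g]\le D(Q\|P)+\ln\E_P[e^g].
\label{e_dv}
\end{align}
Applied conditionally on $Y$, it gives $\f(Y,Z)\le\E[\rho(Y)]$.

\begin{rem}\label{rem_barv}
The function $\theta(\tau)$ of \cite{liu23} is parametrized by $\kappa>0$ through
\begin{align*}
\theta=\ln(1+\kappa)+\kappa\ln(1+\tfrac1\kappa),\qquad
\tau=\cosh\tfrac{\theta}{2\kappa}.
\end{align*}
Since $\theta/\kappa>\ln(1+1/\kappa)>1/(1+\kappa)$, we have
\begin{align*}
\theta_0(\tau)=\ln\coth\tfrac{\theta}{2\kappa}<\ln(1+2\kappa)<\theta(\tau)
\end{align*}
for every $\tau>1$. As $\tau\to\infty$, $\theta(\tau)$ has order $\tau^{-2}\ln\tau$, whereas $\theta_0(\tau)\sim\frac12\tau^{-2}$.
\end{rem}

The next two classical results are needed only in Sections~\ref{sec_gaussian} and \ref{sec_convex}, respectively.

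\begin{lem}[{\cite{csiszar}, \cite[Theorem~4.2]{nutz}}]\label{lem_sch}
If $Y$ and $Z$ are square-integrable, the supremum in \eqref{e_f} has a unique maximizer. Its density with respect to $P_Y\times P_Z$ is $\exp(\ip yz-f(y)-g(z))$ for some $f\in L^1(P_Y)$ and $g\in L^1(P_Z)$.
\end{lem}

\begin{lem}[\cite{kkm}]\label{lem_kkm}
Let $\mathcal S$ be finite, and let $F_z$, $z\in\mathcal S$, be closed sets of distributions on $\mathcal S$. If each distribution $P$ belongs to $F_z$ for some $z$ with $P(z)>0$, then $\bigcap_{z}F_z\neq\emptyset$.
\end{lem}

\section{Exchangeable Pairs}\label{sec_pair}
A pair $(Y,Y')$ is exchangeable if it has the same law as $(Y',Y)$.

\begin{thm}\label{thm_pair}
Let $P_Y$ be a distribution on $\R^n$ with finite mean $m$, and let $r\in[0,1)$. There is an exchangeable pair $(Y,Y')$ with marginals $P_Y$ such that
\begin{align}
\E[Y'|Y]&=rY+(1-r)m,\label{e_reg}\\
I(Y;Y')&\le J(r).\label{e_info}
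\end{align}
\end{thm}

The proof is a maximum principle. We split a hypothetical worst distribution into small linear tilts, isotropic with respect to its own covariance, and mix optimal pairs for the pieces. Such a split is one step of Eldan's stochastic localization \cite{eldan}; see \cite{chen} for discrete linear tilts and \cite{elalaoui} for the information-theoretic view. The sharp constant comes from subtracting the information that the two copies \emph{jointly} carry about the tilt.

\begin{proof}
\emph{Step 1: a semicontinuous value function.}
Fix a finite set $\mathcal S\subset\R^n$. For a distribution $P$ on $\mathcal S$, let $\Gamma(P,r)$ be the set of symmetric couplings of $P$ with itself that satisfy \eqref{e_reg}, with $m$ the mean of $P$. This set is compact and contains
\begin{align*}
\pi_{P,r}:=r\diag(P)+(1-r)P\times P.
\end{align*}
Let $\Phi(P,r)$ be the minimum of $I(Y;Y')$ over $\Gamma(P,r)$.

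The elements of $\Gamma(P,r)$ are exactly the entrywise nonnegative matrices $\pi_{P,r}+L$ such that $L$ is symmetric and
\begin{align*}
\sum_{y'}L(y,y')=0,\quad\sum_{y'}L(y,y')y'=0\quad(y\in\mathcal S).
\end{align*}
These conditions on $L$ do not involve $P$ or $r$. Suppose $(P_j,r_j)\to(P,r)$, let $\pi_{P,r}+L$ attain $\Phi(P,r)$, and fix $t\in(0,1)$. For large $j$ we have $\pi_{P_j,r_j}\ge t\pi_{P,r}$ entrywise, and hence $\pi_{P_j,r_j}+tL\in\Gamma(P_j,r_j)$. Mutual information is continuous on a finite alphabet. Letting $j\to\infty$ and then $t\to1$ shows that $\Phi$ is upper semicontinuous.

Fix $r_0<1$ and $\eta>0$. By semicontinuity, the maximum
\begin{align}
M:=\max_{P,\;0\le r\le r_0}\{\Phi(P,r)-J(r)-\eta r\}
\label{e_M}
\end{align}
is attained, at a point we denote by $(P,r)$. We claim that $M\le0$. Suppose not. Then $r>0$ and $P$ is not a point mass, because otherwise $\Phi(P,r)=0$.

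\emph{Step 2: splitting the maximizer.}
Let $k\in\{1,\dots,n\}$ be the dimension of the affine hull of the support of $P$. Choose an affine bijection $\xi(\cdot)$ from this hull onto $\R^k$ that has mean zero and identity covariance under $P$. Let $U=(K,S)$ be uniform on $\{1,\dots,k\}\times\{\pm1\}$. For small $\epsilon>0$, define the distributions
\begin{align}
P^{U}(y):=P(y)\big(1+\epsilon S\xi_K(y)\big),
\end{align}
whose average is $P$, and define $s\in(0,r)$ by
\begin{align}
r=s+(1-s)\epsilon^2/k.
\label{e_s}
\end{align}
Given $U$, draw $(Y,Y')$ from a coupling attaining $\Phi(P^U,s)$. The resulting pair is exchangeable with marginals $P$. Write $\xi:=\xi(Y)$ and $\xi':=\xi(Y')$. The index $K$ is independent of $Y$, and
\begin{align}
\E[S|Y,K]&=\epsilon\xi_K,\qquad\E[\xi|U]=\epsilon Se_K,\label{e_c1}\\
\E[\xi'|Y,U]&=s\xi+(1-s)\epsilon Se_K,\label{e_c2}
\end{align}
where $e_1,\dots,e_k$ is the standard basis. By \eqref{e_c1}, $\E[Se_K|Y]=\epsilon\xi/k$. Thus \eqref{e_s} and \eqref{e_c2} give $\E[\xi'|Y]=r\xi$, and the law of $(Y,Y')$ lies in $\Gamma(P,r)$.

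\emph{Step 3: the information cost.}
Expanding in entropies and using $I(Y';U)=I(Y;U)$, we have
\begin{align}
I(Y;Y')=I(Y;Y'|U)+2I(Y;U)-I(Y,Y';U).
\label{e_chain}
\end{align}
We bound the three terms as $\epsilon\to0$, with $(P,r)$ fixed. By \eqref{e_M},
\begin{align}
I(Y;Y'|U)=\E[\Phi(P^U,s)]\le M+J(s)+\eta s.
\label{e_t1}
\end{align}
The divergence of a sign with mean $t$ from a uniform sign is
\begin{align*}
d(t):=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}\ge\frac{t^2}2.
\end{align*}
Since $K$ is independent of $Y$ and $\E[\xi_K^2]=1$,
\begin{align}
2I(Y;U)=2\E[d(\epsilon\xi_K)]=\epsilon^2+O(\epsilon^4).
\label{e_t2}
\end{align}
For the last term, put $V:=\E[S|Y,Y',K]$ and $W:=\xi_K+\xi'_K$. From \eqref{e_c1}, \eqref{e_c2} and the symmetry between $Y$ and $Y'$,
\begin{align*}
\E[VW]&=\E[SW]=2\epsilon,\\
\E[W^2]&=2+2\big(s+(1-s)\epsilon^2\big)=2(1+r)+O(\epsilon^2).
\end{align*}
The Cauchy--Schwarz inequality now gives
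\begin{align}
I(Y,Y';U)&\ge I(Y,Y';S|K)=\E[d(V)]\ge\tfrac12\E[V^2]\nonumber\\
&\ge\frac{(\E[VW])^2}{2\E[W^2]}=\frac{\epsilon^2}{1+r}+O(\epsilon^4).
\label{e_t3}
\end{align}
By Step~2, $I(Y;Y')\ge\Phi(P,r)=M+J(r)+\eta r$. Substituting \eqref{e_t1}--\eqref{e_t3} into \eqref{e_chain}, we obtain
\begin{align*}
J(r)-J(s)+\eta(r-s)\le\frac{r}{1+r}\,\epsilon^2+O(\epsilon^4).
\end{align*}
Divide by $r-s=(1-s)\epsilon^2/k$ and let $\epsilon\to0$:
\begin{align*}
\frac{nr}{1-r^2}+\eta\le\frac{kr}{1-r^2}.
\end{align*}
This contradicts $k\le n$, so $M\le0$. As $\eta$ and $r_0$ are arbitrary, the theorem holds for finitely supported distributions.

\emph{Step 4: general distributions.}
Let $Y_j:=\E[Y|\mathcal F_j]$, where the $\mathcal F_j$ are increasing finite $\sigma$-fields that generate $\sigma(Y)$. Then $\E[Y_j]=m$ and $Y_j\to Y$ in $L^1$. Let $\pi_j$ be the coupling just obtained for the law of $Y_j$. By tightness, a subsequence converges weakly to a symmetric $\pi\in\Pi(P_Y,P_Y)$. Joint lower semicontinuity of relative entropy gives \eqref{e_info} for $\pi$. For bounded continuous $\varphi$, the function $\varphi(y)(y'-ry-(1-r)m)$ is continuous, is uniformly integrable with respect to $(\pi_j)$, and has integral zero under each $\pi_j$. Its integral under $\pi$ therefore vanishes, which is \eqref{e_reg}.
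\end{proof}

\section{General $P_Y$}\label{sec_general}
In this section we derive \eqref{e_main} and then the soft-minoration.

\begin{thm}\label{thm_ot}
Suppose that $\E[Y]=0$. For all $R>0$ and $\tau>1$,
\begin{align}
\w(Y,Z)&\le\tau_0(R/n)\,\w_R(Y,Z),\label{e_ot}\\
\w(Y,Z)&\le\tau\big(\f(Y,Z)+n\theta_0(\tau)\big).\label{e_ot2}
\end{align}
\end{thm}
\begin{proof}
Take any coupling $(Y,Z)$. Generate $Y'$ from $Y$ as in Theorem~\ref{thm_pair}, conditionally independently of $Z$. Then $(Y',Z)$ is again a coupling of $P_Y$ and $P_Z$, and
\begin{align}
\E[\ip{Y'}{Z}]&=r\,\E[\ip YZ],\label{e_g1}\\
I(Y';Z)&\le I(Y';Y)\le J(r).\label{e_g2}
\end{align}
Hence $\w_{J(r)}\ge r\w$ and $\f\ge r\w-J(r)$. Choose $J(r)=R$ in the first bound and $r=1/\tau$ in the second.
\end{proof}

\begin{thm}\label{thm_soft}
Suppose that $\E[Y]=0$, and let $l>0$ and $\tau>1$.

(a) We have
\begin{align}
\inf I(\hat Z;Z)\le n\ln\Big(1+\frac2{ln}\big(\E[\rho(Y)]+n\theta_0(\tau)\big)\Big),
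\label{e_a}
\end{align}
where the infimum is over admissible $\hat Z$, jointly distributed with $Z$, such that $\w(Y,\hat Z-Z)\le\tau ln/2$.

(b) With $\bar\rho:=\frac12\E[\rho(Y)+\rho(-Y)]$, we have
\begin{align}
\inf I(\bar Z;Z)\le n\ln\Big(1+\frac2{ln}\big(\bar\rho+n\theta_0(\tau)\big)\Big),
\label{e_b}
\end{align}
where the infimum is over $P_{\bar ZZ}\in\Pi(P_Z,P_Z)$ such that $\w(Y,\bar Z-Z)\le\tau ln$.

Both bounds remain true with $\f(\pm Y,Z)$ in place of $\E[\rho(\pm Y)]$.
\end{thm}
\begin{proof}
We use an additive-noise test channel, which is the entropic form of the usual volume bound on covering numbers. Set
\begin{align*}
N(X):=\begin{cases}\w(Y,X)&\text{for (a)},\\
\frac12(\w(Y,X)+\w(Y,-X))&\text{for (b)}.\end{cases}
\end{align*}
For $\eta>0$ let $N_\eta(X):=N(X)+\eta\E\|X\|$. Let $H(t)$ be the supremum of $h(X)$ over admissible $X$ that have a density and satisfy $N_\eta(X)\le t$. The constraint bounds $\E\|X\|$, so $H(t)<\infty$. The uniform law on a small ball shows that $H(t)>-\infty$. By scaling, $H(t)=H(1)+n\ln t$.

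Put $\Delta:=\tau ln/2$. Choose $X$ independent of $Z$ with $N_\eta(X)\le\Delta$ and $h(X)\ge H(\Delta)-\eta$, and let $\hat Z:=Z+X$. Subadditivity of $N_\eta$ gives
\begin{align}
I(\hat Z;Z)&=h(Z+X)-h(X)\nonumber\\
&\le H(\Delta+N_\eta(Z))-H(\Delta)+\eta\nonumber\\
&=n\ln\big(1+N_\eta(Z)/\Delta\big)+\eta.
\label{e_vol}
\end{align}
In case (a), $\hat Z$ is feasible. Let $\eta\to0$ and bound $N(Z)$ by \eqref{e_ot2}.

In case (b), let $\bar Z$ be a conditionally independent copy of $Z$ given $\hat Z$. Then $\bar Z\sim P_Z$ and $I(\bar Z;Z)\le I(\hat Z;Z)$. The vector $\bar X:=\hat Z-\bar Z$ has the law of $X$, and $\bar Z-Z=X-\bar X$. Therefore
\begin{align*}
\w(Y,\bar Z-Z)\le\w(Y,X)+\w(Y,-X)\le2\Delta,
\end{align*}
and $\bar Z$ is feasible. Let $\eta\to0$ in \eqref{e_vol}. Since $\w(Y,-Z)=\w(-Y,Z)$, we can bound $N(Z)$ by applying \eqref{e_ot2} to $Y$ and to $-Y$.

This proves the versions with $\f$, and $\f(\pm Y,Z)\le\E[\rho(\pm Y)]$ gives the others.
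\end{proof}

For symmetric $Y$ we have $\bar\rho=\E[\rho(Y)]$. Theorem~1 of \cite{liu23} then reads as \eqref{e_b} with $\theta(\tau)$ in place of $\theta_0(\tau)$, but it is printed with distortion level $\tau ln/2$. Its proof bounds a packing number from below by counting balls whose radius is half the separation. A maximal packing covers only at the full separation, so that step supports the level $\tau ln$ used in (b). The printed level in fact fails for every $\tau<2$:

\begin{prop}\label{prop_two}
Let $0<c<1$ and $0\le\theta<\infty$. Inequality \eqref{e_b}, with distortion level $cln$ and with $\theta$ in place of $\theta_0(\tau)$, fails for some symmetric $Y$ and $Z$ in dimension one.
\end{prop}
\begin{proof}
Let $Z$ be uniform on $\{\pm\lambda\}$. For $p\in(0,\frac12)$, let $Y$ equal $\pm1/p$ with probability $p/2$ each, and $0$ otherwise. Fix $a\in(c,1)$ and $l:=2\lambda/a$, so that $cl<2\lambda$. Under a self-coupling, $\bar Z-Z$ takes the values $\pm2\lambda$ with a common probability $q/2$. If $q\ge p$, then $\w(Y,\bar Z-Z)=2\lambda$. Feasibility thus forces $q<p$, and the left side of \eqref{e_b} tends to $\ln2$ as $p\to0$. Since $\E[\rho(Y)]\le\lambda\E|Y|=\lambda$, the right side is at most $\ln(1+a+a\theta/\lambda)$. This is below $\ln2$ for large $\lambda$.
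\end{proof}

\begin{rem}
Part (a) keeps the level $\tau ln/2$ for all $\tau>1$ by leaving the law of the reproduction free, which is enough for the corollaries drawn from \cite[Theorem~1]{liu23}. For $\tau>2$, part (b) applied at $\tau/2$ gives the printed self-coupling statement with the constant $\theta_0(\tau/2)\sim2\tau^{-2}$. For large $\tau$ this is still smaller than $\theta(\tau)$ by a factor of order $\ln\tau$.
\end{rem}

Next we extend \eqref{e_bwo}, using the normalization of \cite{liu23}.

\begin{defn}\label{def_h}
Given $P_Y$, let $\hh$ be the supremum of $h(X)$ over admissible $X$ with $\w(Y,X)\le n$.
\end{defn}

For standard Gaussian $Y$, the case $R=\infty$ of \eqref{e_bwo} shows that this supremum is $\frac n2\ln(2\pi e)$, so the notation is consistent.

\begin{cor}\label{cor_bwo}
If $\E[Y]=0$ and $h(Z)$ is finite, then \eqref{e_bwo} holds for every $R>0$, with $\hh$ as in Definition~\ref{def_h}. Moreover,
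\begin{align*}
\exp\Big(\frac{h(Z)-\hh}n\Big)\le\inf_{\tau>1}\tau\Big(\frac{\E[\rho(Y)]}{n}+\theta_0(\tau)\Big).
\end{align*}
\end{cor}
\begin{proof}
For $L>\w(Y,Z)/n$, the vector $Z/L$ is feasible in Definition~\ref{def_h}, so $h(Z)-n\ln L\le\hh$. Hence $\w(Y,Z)\ge n e^{(h(Z)-\hh)/n}$. Now apply Theorem~\ref{thm_ot}.
\end{proof}

\section{The Gaussian Case}\label{sec_gaussian}
Gaussian marginals attain equality in \eqref{e_ot} for every $n$ and $R$. By the proof of Theorem~\ref{thm_ot}, the bound \eqref{e_info} is therefore sharp as well. We show that there are no other square-integrable extremizers. Covariance matrices are denoted by $\Sigma_Y$ and $\Sigma_Z$.

\begin{thm}\label{thm_eq}
Let $Y$ and $Z$ be square-integrable, with $\E[Y]=0$ and $\w(Y,Z)>0$, and let $0<R<\infty$. Equality holds in \eqref{e_ot} if and only if $P_Y$ and $P_Z$ are Gaussian and $\Sigma_Y\Sigma_Z$ is a positive multiple of the identity.
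\end{thm}
\begin{proof}
Define $r\in(0,1)$ by $J(r)=R$, and let $\lambda:=r/(1-r^2)$. Both conditions in the theorem are invariant under $(Y,Z)\mapsto(BY,cB^{-\top}Z+v)$, for invertible $B$, $c>0$ and $v\in\R^n$.

For sufficiency we may thus take $Y\sim\mathcal N(0,I_n)$ and $Z\sim\mathcal N(0,\lambda^2I_n)$, so that $\w=n\lambda$. A coupling with $\E[\ip YZ]=n\lambda t$ has $\E\|Y-tZ/\lambda\|^2=n(1-t^2)$. Hence
\begin{align*}
I(Y;Z)\ge h(Y)-h(Y-tZ/\lambda)\ge-\tfrac n2\ln(1-t^2),
\end{align*}
and $\w_R\le r\w$.

Conversely, suppose that $\w_R=r\w$, and center $Z$. If $Y$ or $Z$ were supported on a subspace of dimension $k<n$, then $k\ge1$ because $\w>0$. Theorem~\ref{thm_pair} applied in that subspace would give $\w_R\ge\sqrt{1-e^{-2R/k}}\,\w>r\w$. So both covariances are invertible, and we may normalize $\Sigma_Y=I_n$ and $\w=n\lambda$.

\emph{Step 1: the optimal map is linear.}
The function $t\mapsto\w_t$ is concave, because mutual information is convex on $\Pi(P_Y,P_Z)$. It dominates $t\mapsto\sqrt{1-e^{-2t/n}}\,\w$ and touches this function at $t=R$, where the latter has derivative $\w(1-r^2)/(nr)=1$. Every supergradient at $R$ therefore equals $1$, and
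\begin{align}
\f=\sup_{t\ge0}\{\w_t-t\}=r\w-R.
\label{e_touch}
\end{align}
Let $(Y,Z)$ attain $\w$, and add $Y'$ as in the proof of Theorem~\ref{thm_ot}. By \eqref{e_g1}, \eqref{e_g2} and \eqref{e_touch}, the pair $(Y',Z)$ attains $\f$, and
\begin{align*}
I(Y';Z)=I(Y';Y)=I(Y';Y,Z)=R.
\end{align*}
Consequently $P_{Y'|Y}=P_{Y'|YZ}=P_{Y'|Z}$ almost surely. By Lemma~\ref{lem_sch}, $P_{Y'|Z=z}$ has $P_Y$-density $e^{\ip{\cdot}{z}-f-g(z)}$. Different $z$ give different measures, since $P_Y$ is not carried by a hyperplane. Two conditionally independent draws of $Z$ given $Y$ must then coincide, so $Z=T(Y)$ for a measurable $T$.

The density of $(Y,Y')$ with respect to $P_Y\times P_Y$ is thus $\exp(\ip{y'}{T(y)}-f(y')-g(T(y)))$. With $a:=g\circ T-f$, exchangeability says that almost everywhere
\begin{align}
\ip{y'}{T(y)}-\ip{y}{T(y')}=a(y)-a(y').
\label{e_sym}
\end{align}
Integrating over $y'$ shows that $a$ is constant, because $Y$ and $Z$ are centered. By moving a constant between $f$ and $g$ we may take $a=0$. Multiplying \eqref{e_sym} by $y'$ and integrating gives $T(y)=Ay$ with $A:=\E[YZ^\top]$. It follows that $A=A^\top$ and $\tr A=\w=n\lambda$. The density of $(Y,Y')$ is now $e^{\psi}$, where
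\begin{align*}
\psi(y,y'):=\ip{y}{Ay'}-f(y)-f(y').
\end{align*}

\emph{Step 2: perturbing the marginal.}
Put $\phi(y):=r\ip y{Ay}-2f(y)$. Then $\E[\phi(Y)]=\E[\psi(Y,Y')]=R$. Let $u$ be bounded with $\E[u(Y)]=0$, and set
\begin{align*}
P_\epsilon:=(1+\epsilon u)P_Y,\quad b:=\E[u(Y)Y],\quad s:=\tfrac1{1+r}.
\end{align*}
For small $\epsilon$ of either sign, let $\pi_\epsilon$ be the coupling given by Theorem~\ref{thm_pair} for $P_\epsilon$ and $r$. Since $P_\epsilon$ has mean $\epsilon b$,
\begin{align*}
\E_{\pi_\epsilon}[\psi]=R+\epsilon\E[u(Y)\phi(Y)]+(1-r)\epsilon^2\ip b{Ab}.
\end{align*}
On the other hand, \eqref{e_dv} with reference measure $P_{s\epsilon}\times P_{s\epsilon}$, together with \eqref{e_info}, gives
\begin{align*}
\E_{\pi_\epsilon}[\psi]\le{}&R+2D(P_\epsilon\|P_{s\epsilon})\\
&+\ln\big(1+s^2\epsilon^2\E[u(Y)u(Y')]\big).
\end{align*}
Here $2D(P_\epsilon\|P_{s\epsilon})=(1-s)^2\epsilon^2\E[u(Y)^2]+O(|\epsilon|^3)$. The first-order terms force $\E[u(Y)\phi(Y)]=0$ for all such $u$, so $\phi=R$ almost surely. The second-order terms give
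\begin{align*}
(1-r)\ip b{Ab}\le(1-s)^2\E[u(Y)^2]+s^2\E[u(Y)u(Y')].
\end{align*}
Both sides are continuous in $u\in L^2(P_Y)$, so we may take $u=\ip v\cdot$ for a unit vector $v$. Then $b=v$, and the right side is $(1-s)^2+s^2r=r/(1+r)$. Thus $A\preceq\lambda I_n$. Since $\tr A=n\lambda$, we get $A=\lambda I_n$.

\emph{Step 3: identifying the marginal.}
From $A=\lambda I_n$ and $\phi=R$,
\begin{align*}
\psi(y,y')=R+\lambda\ip y{y'}-\tfrac{r\lambda}2(\|y\|^2+\|y'\|^2).
\end{align*}
So $e^\psi$ is the Mehler kernel $M_r(y,y')$, the density at $y'$ of $\mathcal N(ry,(1-r^2)I_n)$ with respect to $\gamma:=\mathcal N(0,I_n)$. As in \cite{zou}, we pass to the Ornstein--Uhlenbeck midpoint $\sqrt r\,Y+\sqrt{1-r}\,G$, where $G\sim\gamma$ is independent of $Y$. Its $\gamma$-density is $q(x):=\E[M_{\sqrt r}(Y,x)]$. By the semigroup property,
\begin{align*}
\int q^2d\gamma=\iint M_r\,dP_Y\,dP_Y=1=\int q\,d\gamma,
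\end{align*}
so $q=1$. Comparing characteristic functions gives $P_Y=\gamma$, and $Z=\lambda Y$.
\end{proof}

\begin{cor}\label{cor_opt}
Fix $\tau>1$. If \eqref{e_a} holds in all dimensions with a number $\theta$ in place of $\theta_0(\tau)$, then $\theta\ge\theta_0(\tau)$. For the version with $\f$, the same is true in each fixed dimension.
\end{cor}
\begin{proof}
Let $Y$ be standard Gaussian, $r:=1/\tau$ and $\lambda:=r/(1-r^2)$. Every feasible $\hat Z$ satisfies
\begin{align*}
I(\hat Z;Z)\ge h(Z)-h(\hat Z-Z)\ge h(Z)-\hh-n\ln\tfrac{\tau l}2.
\end{align*}
Letting $l\to0$ in the assumed bound gives
\begin{align}
e^{(h(Z)-\hh)/n}\le\tau(F/n+\theta),
\label{e_test}
\end{align}
where $F$ is $\f(Y,Z)$ or $\E[\rho(Y)]$, according to the version.

For $Z\sim\mathcal N(0,\lambda^2I_n)$, \eqref{e_touch} gives $\f=n(r\lambda-\theta_0(\tau))$. Then \eqref{e_test} reads $\lambda\le\lambda+\tau(\theta-\theta_0(\tau))$, which proves the second claim.

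For the first, let $Z$ be uniform on the centered ball of radius $\lambda\sqrt n$, so that $h(Z)=\hh+n\ln\lambda+o(n)$. Bound the indicator of the ball by $\exp(\frac{n\lambda^2-\|z\|^2}{2r\lambda})$ and evaluate the Gaussian integral. This gives, uniformly in $y$,
\begin{align}
\rho(y)\le\tfrac{r\lambda}2(n+\|y\|^2)-n\theta_0(\tau)+o(n).
\label{e_ball}
\end{align}
Hence $\E[\rho(Y)]\le n(r\lambda-\theta_0(\tau))+o(n)$, and we let $n\to\infty$ in \eqref{e_test}.
\end{proof}

\begin{rem}
The same argument shows that the best universal constant in the self-coupling form \eqref{e_b} lies between $\theta_0(2\tau)$ and $\theta_0(\tau)$. We have not determined it exactly.
\end{rem}

\section{Soft Approximation of Convex Bodies}\label{sec_convex}
For a symmetric convex body $\mathcal A$, the uniform distribution on the vertices of Barvinok's polytope \cite{barvinok} satisfies
\begin{align*}
\max_{z\in\mathcal A}\ip yz\le\tau\big(\rho(y)+n\theta(\tau)+o(n)\big)
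\end{align*}
for every $y$. If the size of the support is unrestricted, Theorem~\ref{thm_pair} gives the constant of the Euclidean ball for every compact set, with no error term.

\begin{thm}\label{thm_convex}
For every nonempty compact $\mathcal A\subset\R^n$ and every $\tau>1$, there is a distribution $P_Z$ on $\mathcal A$, with mean $m$, such that for all $y\in\R^n$,
\begin{align}
\max_{z\in\mathcal A}\ip y{z-m}\le\tau\big(\ln\E[e^{\ip y{Z-m}}]+n\theta_0(\tau)\big).
\label{e_convex}
\end{align}
No number smaller than $\theta_0(\tau)$ has this property in all dimensions.
\end{thm}
\begin{proof}
Let $r:=1/\tau$, and write $m_P$ for the mean of $P$. For $z\in\mathcal A$, let $F_z$ be the set of distributions $P$ on $\mathcal A$ such that
\begin{align*}
r\ip y{z-m_P}\le\ln\E_P[e^{\ip y{Z-m_P}}]+J(r)\quad\text{for all }y.
\end{align*}
Each $F_z$ is weakly closed. Let $P$ have finite support, and let $(Z,Z')$ be its pair from Theorem~\ref{thm_pair}. By \eqref{e_info}, some $z$ with $P(z)>0$ has $D(P_{Z'|Z=z}\|P)\le J(r)$. By \eqref{e_reg}, $\E[Z'-m_P|Z=z]=r(z-m_P)$. So \eqref{e_dv} shows that $P\in F_z$. By Lemma~\ref{lem_kkm}, any finitely many of the sets $F_z$ have a common point. The distributions on $\mathcal A$ form a weakly compact set, so all the $F_z$ have a common point, and it satisfies \eqref{e_convex}.

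For optimality, let $\mathcal A$ be the centered ball of radius $\sqrt n$, and suppose that \eqref{e_convex} holds with $\theta$ in place of $\theta_0(\tau)$. Let $Y$ be uniform on the centered ball of radius $\lambda\sqrt n$, where $\lambda:=r/(1-r^2)$, and average over $y=Y$. The terms containing $m$ vanish, and the left side becomes $n\lambda-o(n)$. By \eqref{e_ball},
\begin{align*}
\ln\E[e^{\ip Yz}]\le n(r\lambda-\theta_0(\tau))+o(n)
\end{align*}
uniformly over $z\in\mathcal A$. Jensen's inequality then bounds the right side by $n\lambda+n\tau(\theta-\theta_0(\tau))+o(n)$. Hence $\theta\ge\theta_0(\tau)$.
\end{proof}

\end{document}
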